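\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{The rate of convergence of matrix product wave functions for general 1D spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the matrix product ansatz of Rommer and \"Ostlund converges in the worst case. For every translationally invariant nearest neighbor chain, gapped or not, a uniform matrix product state of bond dimension $D$ comes within $O((\log\log D)^3/(\log D)^2)$ of the exact ground state energy per site. The same accuracy is reached for the local density matrices of every translationally invariant state. We also construct a one parameter family of translationally invariant chains, with a fixed number of states per site, which shows that the exponent 2 cannot be improved. In the worst case an accuracy $\epsilon$ thus takes $\log D=\epsilon^{-1/2+o(1)}$.
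\end{abstract}

\maketitle

\section{Introduction}

White's density matrix renormalization group (DMRG) \cite{White} keeps a fixed number $D$ of states for a growing block of spins. \"Ostlund and Rommer \cite{OR,RO} observed that a fixed point of this procedure is a uniform matrix product state, and that such states form a variational ansatz in their own right. With $D=12$ they obtained the ground state energy of the spin-1 Heisenberg chain to about one part in $10^4$. Their work gives no bound on the error, and it leaves open what the ansatz can do when the gap closes.

For gapped chains the accuracy has since been explained by area laws \cite{Hastings,AKLV}. A bond dimension almost linear in $1/\epsilon$ gives local expectation values to accuracy $\epsilon$ \cite{Huang,DB}. Power laws are also found for critical chains whose entanglement grows logarithmically \cite{VC,Pollmann,Huang}. Ground states can however be far more entangled than this \cite{GH,Irani,ABHHT}. For general states Fannes, Nachtergaele and Werner \cite{FNW} proved convergence without a rate, and Dalzell and Brand\~ao \cite{DB} showed that $\log D=O(1/\epsilon)$ is enough. For the energy, the thermal construction of Kuwahara, Alhambra and Anshu \cite{KAA} can be used to lower this to $\log D=\epsilon^{-2/3+o(1)}$. In this paper we show that the worst case is exactly $\log D=\epsilon^{-1/2+o(1)}$.

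We consider chains with $d\ge2$ states per site and Hamiltonian
\begin{equation}
H_N=\sum_{j=1}^{N-1}h_{j,j+1},\qquad 0\le h\le1 . \label{eq:ham}
\end{equation}
In Sec.~\ref{sec:ansatz} we recall the ansatz. In Sec.~\ref{sec:step} we construct a renormalization step whose energy cost is small for every $h$, and in Sec.~\ref{sec:uniform} we use it to build a uniform state. In Sec.~\ref{sec:suq} we show that the SU($q$) antiferromagnet with large $q$ is nearly as hard as the resulting bound allows. In Sec.~\ref{sec:fixed} this model is written into a chain with fixed $d$. Sec.~\ref{sec:results} states the bounds in full and compares them with earlier work. The longer calculations are in the appendices.

All logarithms are natural. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\section{The matrix product ansatz}
\label{sec:ansatz}

Let $E_0(N)$ be the lowest eigenvalue of $H_N$. The ground state energy per site $e_0=\lim E_0(N)/N$ is also the minimum of $\omega(h)$ over translationally invariant states $\omega$ of the infinite chain.

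A uniform matrix product state $\varphi$ is given by $d$ matrices $A[s]$ of size $D\times D$ and a density matrix $\rho$ with
\begin{equation}
\sum_sA[s]A^\dagger[s]=1,\qquad \sum_sA^\dagger[s]\rho A[s]=\rho . \label{eq:gauge}
\end{equation}
An operator $O$ on $n$ consecutive sites has the expectation value
\begin{equation}
\varphi(O)=\sum_{\{s\},\{s'\}}\langle s'|O|s\rangle\,
\tr\big(\rho\,A[s_n]\cdots A[s_1]A^\dagger[s'_1]\cdots A^\dagger[s'_n]\big). \label{eq:mps}
\end{equation}
The state is called injective if the products of the $A[s]$ of some fixed length span all $D\times D$ matrices. Then $\rho$ is unique, correlations decay exponentially, and $\varphi$ is the infinite length limit of the trial ground state of Ref.~\cite{RO}. We write $e_D$ for the infimum of $\varphi(h)$ over injective states of bond dimension at most $D$.

A mixed state has Schmidt number at most $R$ across a cut if it is a mixture of vectors of Schmidt rank at most $R$. We will use the following standard facts \cite{PVWC,TH}.
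\begin{enumerate}
\item Measurements and partial traces on one side of the cut do not raise the Schmidt number. An operator that is a sum of $r$ tensor products multiplies it by at most $r$. Moving the cut by one site multiplies it by at most $d$.
\item A unit vector of Schmidt rank $R$ has squared overlap at least $1/R$ with some product vector. It has squared overlap at most $R/K$ with any maximally entangled vector of rank $K$.
\item A vector with Schmidt rank at most $D$ on every bond is a matrix product with site dependent matrices of size at most $D$. The restriction of Eq.~(\ref{eq:mps}) to $N$ sites is a mixture of such vectors.
\end{enumerate}

\section{A renormalization step with a small energy cost}
\label{sec:step}

Consider a left block, $\ell-1$ ordinary sites and a right block, with $\ell\ge2$ and
\begin{equation}
H=H_L+h_1+\dots+h_\ell+H_R . \label{eq:super}
\end{equation}
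Here $H_L$ and $H_R$ are arbitrary Hermitian operators on the two blocks, and $0\le h_j\le1$ acts on the $j$th bond. Let $E$ be the ground state energy. Suppose that the part to the left of the last bond has dimension at most $M$. We will find a unit vector with Schmidt rank at most $(d\ell)^{8\ell}$ across the last bond and
\begin{equation}
\langle H\rangle\le E+\frac3\ell+\frac{3\log^2(4\ell\sqrt M)}{\ell^3}. \label{eq:step}
\end{equation}

The tools are those of the area law proof of Arad, Kitaev, Landau and Vazirani \cite{AKLV}, namely a cutoff on the block energies and a Chebyshev filter. They use a gap to approximate the ground state vector. We ask only for low energy, and the bound on $M$ takes the place of the gap.

\subsection{Cutting off the block energies}

Write $H=H_L+h_1+H'$, and shift $H_L$ and $H'$ so that both have lowest eigenvalue zero. Then $E\le1$. Let $P$ project on the eigenvalues of $H_L$ not exceeding $\ell$, and let $\bar P=1-P$. For a ground state $\psi$ put $x=\|\bar P\psi\|$. Since $(H-E)\psi=0$ and $P$ commutes with $H_L+H'$,
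\begin{equation}
\langle P\psi|H-E|P\psi\rangle=\langle\bar P\psi|H-E|\bar P\psi\rangle
=-\langle\bar P\psi|h_1-\tfrac12|P\psi\rangle\le\frac x2 .
\end{equation}
The second expression is at least $(\ell-1)x^2$, so $x\le1/(2\ell-2)\le1/2$. After normalization $P\psi$ therefore has energy at most $E+1/(3\ell-3)\le E+1/\ell$.

We restrict the left block to the range of $P$ and project $H$ accordingly. This preserves the form of Eq.~(\ref{eq:super}), so we can do the same on the right. The resulting Hamiltonian $\tilde H$ has ground state energy $\tilde E\le E+2/\ell$ and spectrum in $[\tilde E,\tilde E+3\ell]$. On the restricted space it has the same expectation values as $H$.

\subsection{Filtering a product state}

A ground state of $\tilde H$ has Schmidt rank at most $M$ across the last bond. It thus has squared overlap at least $1/M$ with some product vector $\phi$. Define $y$ by $\sqrt y=\ell^{-2}\log(4\ell\sqrt M)$. If $y>1$, then $\phi$ itself satisfies Eq.~(\ref{eq:step}). Otherwise let
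\begin{equation}
f(x)=T_{\ell^2}\Big(1+2y-\frac{2(x-\tilde E)}{3\ell}\Big),
\end{equation}
where $T_n$ is the Chebyshev polynomial. We have $|f|\le1$ on $[\tilde E+3\ell y,\tilde E+3\ell]$, while
\begin{equation}
f(\tilde E)\ge\tfrac12(1+2\sqrt y)^{\ell^2}\ge\tfrac12e^{\ell^2\sqrt y}=2\ell\sqrt M .
\end{equation}
The vector $f(\tilde H)\phi$ has squared norm at least $4\ell^2$, of which at most 1 lies above the energy $\tilde E+3\ell y$. After normalization its energy is at most $\tilde E+3\ell y+3/(4\ell)$, which gives Eq.~(\ref{eq:step}). In App.~\ref{app:rank} we show that $f(\tilde H)$ is a sum of at most $(d\ell)^{8\ell}$ tensor products across the last bond. This gives the bound on the Schmidt rank.

\subsection{Iterating the step}

We now return to $H_N$ and grow a block from the left, keeping $\chi$ states. Nested subspaces are used in this way in the DMRG and in its rigorous variants \cite{ALVV}. Let $\chi\ge(2d)^{16}$, let $\ell\ge2$ be the largest integer with $(d\ell)^{8\ell}\le\chi$, and put $t=\lfloor\log\chi/\log d\rfloor$. Then $8\ell\le t$ and $\ell+1\le\log\chi$. The maximality of $\ell$ gives
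\begin{equation}
\ell\ge\frac{\log\chi}{12(\log d+\log\log\chi)} . \label{eq:ell}
\end{equation}

Suppose that a subspace $V_m$ of the first $m$ sites has been chosen, with $\dim V_m\le\chi$, starting from the empty block $V_0=\mathbb C$. Let $E^{(m)}$ be the lowest energy when these sites are restricted to $V_m$ and the others are free. As long as $m+t<N$ we do the following.
\begin{enumerate}
\item Take $V_m$ together with the next $t-\ell+1$ sites as the left block, and the sites beyond $m+t$ as the right block. The projected Hamiltonian has the form of Eq.~(\ref{eq:super}), with $E=E^{(m)}$ and $M=\chi^2$.
\item Construct the vector of Eq.~(\ref{eq:step}).
\item Let $V_{m+t}\subset V_m\otimes(\mathbb C^d)^{\otimes t}$ be the span of its left Schmidt vectors. There are at most $\chi$ of them.
\end{enumerate}
By Eq.~(\ref{eq:step}), $E^{(m+t)}\le E^{(m)}+15\log^2\chi/\ell^3$, and there are at most $N/t$ steps. After the last one we take the state of lowest energy in the restricted space. Since the subspaces are nested, its Schmidt rank is at most $\chi d^t\le\chi^2$ on every bond. Using Eq.~(\ref{eq:ell}), its energy satisfies
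\begin{equation}
\langle H_N\rangle\le E_0(N)+N\delta(d,\chi),\qquad
\delta(d,\chi)=C\,\frac{\log d\,(\log d+\log\log\chi)^3}{\log^2\chi}. \label{eq:finite}
\end{equation}
For $3\le\chi<(2d)^{16}$ this holds for any product state, because $\delta\ge1$ when $C$ is large enough. Translational invariance was not used.

\section{The uniform state}
\label{sec:uniform}

We now use Eq.~(\ref{eq:finite}) to approximate the $k$-site density matrix $\omega_k$ of an arbitrary translationally invariant state $\omega$. Let $\chi=\lfloor D^{1/5}\rfloor$, and assume for now that $d^{4k}\le\chi$.

\subsection{From energies to density matrices}

Take a chain of $\chi$ blocks of $k$ sites each. Let $\mathcal S$ be the compact set of unit vectors with Schmidt rank at most $\chi^2$ between blocks. For $\psi\in\mathcal S$ let $\sigma(\psi)$ be the density matrix of the sites $j,\dots,j+k-1$, averaged over $j=1,\dots,k(\chi-1)$.

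Given an operator $0\le O\le1$ on $k$ sites, let $h$ be the average of its $k$ translates that begin in a given block. This is a nearest neighbor interaction between blocks. The energy of $\psi$ is $(\chi-1)\tr\sigma(\psi)O$, and the ground state energy is at most $(\chi-1)\tr\omega_kO$. By Eq.~(\ref{eq:finite}), for each $O$ there is a $\psi\in\mathcal S$ with
\[
\tr(\sigma(\psi)-\omega_k)O\le2\delta(d^k,\chi).
\]
The minimax theorem gives a single convex combination $\sigma=\sum_ip_i\sigma(\psi_i)$ that satisfies this for all $O$. That is,
\begin{equation}
\tfrac12\|\sigma-\omega_k\|_1\le2\delta(d^k,\chi).
\end{equation}
By Carath\'eodory's theorem at most $d^{2k}$ terms are needed.

\subsection{Restoring translational invariance}

Form a tensor product of $\chi$ of the vectors $\psi_i$, using $\psi_i$ a number of times that differs from $p_i\chi$ by at most one. Repeat this product with period $L=k\chi^2$ and average over translations, as in Refs.~\cite{SV,DB}. The junctions and the rounding leave the $k$-site density matrix within trace distance $(1+d^{2k})/\chi\le2/\sqrt\chi$ of $\sigma$.

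One period is a matrix product with $D_j\times D_{j-1}$ matrices $A_j[s]$, where $D_0=D_L=1$, $D_j\le d^k\chi^2$ and $\sum_sA_j[s]A_j^\dagger[s]=1$. Arrange these as the blocks of a cyclic matrix $A[s]$. Its size is at most $kd^k\chi^4\le D$. Only the diagonal blocks of $\rho$ enter Eq.~(\ref{eq:mps}), and Eq.~(\ref{eq:gauge}) fixes them uniquely because $D_0=1$. Every solution $\rho$ therefore gives the averaged state just described.

The solutions $A$ of the first condition in Eq.~(\ref{eq:gauge}) form a connected real analytic manifold. Injective solutions exist \cite{PVWC}, and failure of injectivity at a given length is a polynomial condition, so they are dense. Take injective solutions converging to our $A$. Along a subsequence their matrices $\rho$ converge as well, and so do all local expectation values. We have thus found an injective state $\varphi$ with
\begin{equation}
\tfrac12\|\varphi_k-\omega_k\|_1\le C\,\frac{k\log d\,(k\log d+\log\log D)^3}{\log^2D}. \label{eq:upper}
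\end{equation}
In the remaining case $d^{4k}>\chi$ we have $20k\log d>\log D$. The right side then exceeds one for large enough $C$, so Eq.~(\ref{eq:upper}) holds for all $D\ge3$.

\section{The SU($q$) antiferromagnet}
\label{sec:suq}

To see that the exponent in Eq.~(\ref{eq:upper}) is the right one, we study the Sutherland chain \cite{Sutherland}
\begin{equation}
J_n=\sum_{j=1}^{n-1}\frac{1+S_{j,j+1}}2 ,
\end{equation}
where each site carries one of $q$ labels and $S_{ij}$ exchanges two sites. For $q=3$ this is the point $\beta=-1$ of the spin-1 chain in Ref.~\cite{RO}. We take $q$ large and even.

\subsection{A trial state}

For a permutation $\pi$ of $1,\dots,n$, let $x(\pi)$ be the configuration with label $\pi(j)\bmod q$ on site $j$. Let $o(\pi)$ record, for each residue, the order in which the numbers with that residue appear. The pair $(x,o)$ determines $\pi$. We store $o$ in an auxiliary system and take
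\begin{equation}
\Psi\propto\sum_\pi(-z)^{\mathrm{inv}(\pi)}|x(\pi)\rangle|o(\pi)\rangle,\qquad z=q^{-2/q},
\end{equation}
where $\mathrm{inv}$ counts inversions.

If the labels on sites $j$ and $j+1$ differ, $S_{j,j+1}$ exchanges the two entries of $\pi$ and leaves $o$ unchanged. These components come in pairs with amplitude ratio $-z$, and they contribute at most $(1-z)^2/2$ to the bond energy.

If the labels agree, then $|\pi(i)-i|\ge q/2$ for $i=j$ or $i=j+1$. The weights $z^{2\,\mathrm{inv}(\pi)}$ form a Mallows distribution, for which $|\pi(i)-i|\ge t$ has probability at most $2z^{2t}$ \cite{BP}. Indeed, $\pi(i)-i$ is the number of later smaller entries minus the number of earlier larger ones, and each of these is a truncated geometric variable. Equal labels thus contribute at most $4z^q$.

Adding the two parts, the lowest eigenvalue of $J_n$ satisfies
\begin{equation}
E_0(n)\le n\,\frac{2\log^2q+4}{q^2}. \label{eq:trial}
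\end{equation}

\subsection{States of low Schmidt rank}

Now let $n\le q$ be even, and take any state with Schmidt number at most $R$ across the middle. We will show that low energy forces many singlets across the cut.

We first compare $J_n$ with $K=\sum_{i<j}(1+S_{ij})/2$ by a path argument \cite{DS}. The unitary $-S_{ij}$ is a product of the unitaries $-S_{l,l+1}$, each used at most twice. Telescoping gives $\|(1+S_{ij})\psi\|\le2\sum_l\|(1+S_{l,l+1})\psi\|$. Hence $(1+S_{ij})/2\le4nJ_n$ and $K\le2n^3J_n$.

Next we decompose the Hilbert space according to Young diagrams, and let $X$ be the number of boxes outside the first column. The eigenvalue of $\sum_{i<j}S_{ij}$ is the sum over boxes of the column number minus the row number \cite{FH}. No column is longer than $n-X$, so this sum is at least $-n(n-X-1)/2$. Thus $K\ge nX/4$ and
\begin{equation}
X\le8n^2J_n . \label{eq:X}
\end{equation}
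Let $Y$ be $n$ minus the number of distinct labels present. It commutes with $X$. The entries in the first column of a semistandard tableau are distinct, so $Y\le X$.

We now divide the labels into $q/2$ classes of two, so that a label is a class together with a spin 1/2. Call a class split if it occupies exactly one site in each half of the chain, and let $Z$ count the split classes.

In any configuration at most $2Y$ sites carry a repeated label. The number of pairs of unrepeated labels, one in each half, is therefore at least $n^2/4-nY$. A random division puts a given pair in the same class with probability $1/(q-1)$. Hence there is a division for which
\begin{equation}
\langle Z\rangle\ge\frac{n^2}{4q}-\langle X\rangle , \label{eq:Z}
\end{equation}
and we fix it from now on.

Let $F$ count the split classes whose two spins form a triplet. We claim that $F\le X$. Let $\Pi_a$ project on the states in which class $a$ occupies exactly two sites, in a triplet, so that $F\le\sum_a\Pi_a$. The $\Pi_a$ commute with each other, with $X$, and with the spin rotations of each class separately. A joint eigenspace of $X$ and the $\Pi_a$ therefore contains a vector in which both spins point up in every class with $\Pi_a=1$. On this vector $Y\ge\sum_a\Pi_a$, and the claim follows from $Y\le X$.

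Finally we measure the class of every site. This preserves the bound $R$ and the mean values of $Z$ and $F$. For a given outcome there are $Z$ designated pairs of spins across the cut. By the second fact of Sec.~\ref{sec:ansatz}, any $r$ of these pairs are all singlets with probability at most $R2^{-r}$. If $P_a$ is the singlet projector of pair $a$, expanding the product gives
\begin{equation}
\langle3^{Z-F}\rangle=\Big\langle\prod_a(1+2P_a)\Big\rangle\le R\,2^Z .
\end{equation}
Jensen's inequality and an average over outcomes give $\log R\ge\langle Z\rangle\log\frac32-\langle F\rangle\log3$. With Eqs.~(\ref{eq:X}) and (\ref{eq:Z}) this becomes $\log R\ge n^2/(10q)-13n^2\langle J_n\rangle$. In particular,
\begin{equation}
\langle J_n\rangle\ge\frac1{260q}\qquad\text{if}\quad\log R\le\frac{n^2}{20q}. \label{eq:lowrank}
\end{equation}

Take $n$ to be a small multiple of $q/\log^2q$. The energy per site in Eq.~(\ref{eq:lowrank}) is then at least twice that in Eq.~(\ref{eq:trial}). The error is thus at least $q^{-2}$ as long as $\log D\le cq/\log^4q$. This already shows the exponent 2, but with a number of states per site that grows with $D$.

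\section{A fixed number of states per site}
\label{sec:fixed}

We now write each label as a string of $b\ge2$ bits, with $q=2^b$. A site carries a marker bit, a ruler qubit, a data qubit and a control symbol with 11 values, for a total of 88 states. The markers are conserved. They divide the chain into cells, each beginning at a marked site.

The Hamiltonian is the sum of a ruler part, which selects the cell length $b$, and a clock part, which exchanges the data in neighboring cells. Both are translationally invariant, have terms of bounded norm, and act on at most four consecutive sites. On a finite chain we treat the first site as marked, and we imagine a fixed marked site with an idle control symbol beyond each end. This changes the Hamiltonian by an operator of bounded norm.

In Apps.~\ref{app:ruler} and \ref{app:clock} we construct the two parts and prove the following properties for fixed marker positions.
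\begin{enumerate}
\item The lowest ruler energy of a cell of length $m$ is zero for $m=b$, and at least $m/(b+3)^5$ otherwise.
\item The clock part does not act on the ruler qubits and is a sum of positive terms. If the chain consists of $n$ cells of length $b$, its lowest eigenvalue is at most four times that of $J_n$.
\item Let $n\le q$ be even, let the state have Schmidt rank at most $88D$ on every bond, and suppose that
\begin{equation}
\log D+9(b+1)\le\frac{n^2}{20q}. \label{eq:cond}
\end{equation}
Then each group of $n+3$ consecutive cells of length $b$ has clock energy at least
\begin{equation}
\eta=\frac1{6240\,q\,(2b+1)^8}, \label{eq:eta}
\end{equation}
and the contributions of disjoint groups add.
\end{enumerate}

The first two properties and Eq.~(\ref{eq:trial}) show that the ground state energy per site is at most $8b/q^2$.

Now take a vector on $N$ sites with Schmidt ranks at most $88D$. Measuring the markers changes neither this bound nor the mean energy, so we may assume that they are fixed. Call a cell bad if its length is not $b$. Divide each stretch between bad cells into groups of $n+3$ cells, leaving at most $n+2$ cells over.

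Put $\theta=\eta/((n+3)b)$. Each group has energy at least $\theta$ per site. A bad cell of length $m$ has energy at least $m/(b+3)^5\ge\theta m+\eta$, which covers its own sites and the cells left over in one stretch. The total energy is therefore at least $\theta N-\eta$.

Choose the largest even $n$ for which $\theta\ge16b/q^2$. For large $b$ we have $cq/b^{10}\le n\le q$, and Eq.~(\ref{eq:cond}) holds if $\log D\le c\,2^b/b^{20}$. Given a large $D$, let $b$ be the smallest integer with this property. Then $b\le C\log\log D$ and $q\le Cb^{20}\log D$. The excess energy per site is at least $8b/q^2\ge c/(b^{39}\log^2D)$.

We now combine three sites into one, which makes the interaction nearest neighbor with $d=88^3$. A vector with Schmidt ranks at most $D$ on the new chain has ranks at most $88D$ on the old one. After a shift and a fixed rescaling the interaction satisfies $0\le h\le1$, and every such vector has
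\begin{equation}
\langle H_N\rangle\ge E_0(N)+\frac{cN}{\log^2D\,(\log\log D)^{39}}-C . \label{eq:lower}
\end{equation}

The same bound holds for every larger $d$. To see this, extend each one-site operator $O$ to $\Phi(O)=O\oplus\langle0|O|0\rangle1$, where $|0\rangle$ is one of the old states, and use the interaction $(\Phi\otimes\Phi)(h)$. The dual of $\Phi$ is a one-site channel. It maps states of the larger chain to states of the smaller one with the same energy, and it does not raise Schmidt ranks.

\section{Results}
\label{sec:results}

We have proved the following statements.
\begin{enumerate}
\item For all $d\ge2$, $k\ge1$ and $D\ge3$, and every translationally invariant state $\omega$, there is an injective uniform matrix product state of bond dimension at most $D$ that satisfies Eq.~(\ref{eq:upper}).
\item Taking $k=2$ and letting $\omega$ be a ground state, every interaction $0\le h\le1$ has
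\begin{equation}
e_D-e_0\le C\,\frac{\log d\,(\log d+\log\log D)^3}{\log^2D}. \label{eq:main1}
\end{equation}
\item For all $d\ge88^3$ and all sufficiently large $D$ there is an interaction $0\le h\le1$ with
\begin{equation}
e_D-e_0\ge\frac{c}{\log^2D\,(\log\log D)^{39}}. \label{eq:main2}
\end{equation}
By Eq.~(\ref{eq:lower}) the bound also holds for site dependent matrices, and hence for any unit cell. Up to an additive constant, $h$ depends on $D$ only through a chemical potential for the markers.
\end{enumerate}
For each fixed $d\ge88^3$ it follows that
\begin{equation}
\sup_{0\le h\le1}\,(e_D-e_0)=(\log D)^{-2+o(1)} . \label{eq:main}
\end{equation}
The worst case error of the two-site density matrix has the same rate, since it is at least as large as the energy error.

The best earlier result known to us for general states is Theorem 1 of Ref.~\cite{DB}, with error $O(k\log d/\log D)$. That theorem also covers states without translational invariance. For invariant states and fixed $k$ and $d$, Eq.~(\ref{eq:upper}) doubles the exponent.

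For the energy an intermediate exponent can be read off from Ref.~\cite{KAA}. There the purified Gibbs state of $N$ sites at inverse temperature $\beta$ is approximated to accuracy $\epsilon$ with $\log D$ of order $\beta^{2/3}+\sqrt{\beta\log(N/\epsilon)}$, up to logarithmic factors. Taking $\beta$ and $N$ of order $1/\epsilon$ and measuring the auxiliary spins gives an energy error $(\log D)^{-3/2+o(1)}$.

In the other direction, Anshu \textit{et al.}\ \cite{ABHHT} recently improved on Ref.~\cite{GH} by constructing chains of length $n$ with entropy of order $n$ and gap of order $n^{-2}$. Copies of these placed side by side suggest an error of order $(\log D)^{-3}$, with site dependent couplings. Equation~(\ref{eq:main2}) is stronger and holds with translational invariance.

\section{Conclusions}

The uniform matrix product ansatz converges for every spin chain at the rate in Eq.~(\ref{eq:main1}). No gap, area law or fixed point of the DMRG is needed. The exponent has a simple origin. A block that keeps $D$ states can take in about $\log D$ new sites and be truncated again at an energy cost of about $1/\log D$. The SU($q$) antiferromagnet shows that a cost of this size can be unavoidable.

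Our upper bound concerns the best state in the ansatz. Its construction uses exact ground states, and we do not claim that the DMRG finds it. In the lower bound the chemical potential is tuned to $D$, so we have not shown that a single Hamiltonian has the rate of Eq.~(\ref{eq:main}). The correct power of $\log\log D$ and the worst case for small $d$ also remain open.

\appendix

\section{The Schmidt rank of the filter}
\label{app:rank}

Let $H$ have the form of Eq.~(\ref{eq:super}) and let $f$ be a polynomial of degree at most $\ell^2$. We count the tensor products needed for $f(H)$. The argument is that of Ref.~\cite{AKLV}, with the constants made explicit.

Put $H(z)=H_L+\sum_jz_jh_j+H_R$ and expand $f(H(z))=\sum_aC_az_1^{a_1}\cdots z_\ell^{a_\ell}$, so that $f(H)=\sum_aC_a$. Since $\sum_ja_j\le\ell^2$, each index $a$ has a first entry $a_j$ that is at most $\ell$. We sort the $C_a$ into at most $\ell(\ell+1)$ classes according to $j$ and $r=a_j$.

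Let $G_{j,r}$ be the coefficient of $z_j^r$ in $f(H(z))$. It is a polynomial of degree at most $\ell^2$ in each of the other $\ell-1$ variables. By interpolation, the sum of the $C_a$ in the class $(j,r)$ is a linear combination of $(\ell^2+1)^{\ell-1}$ values of $G_{j,r}$.

For fixed values of the other variables, $H(z)=B_L+z_jh_j+B_R$, where $B_L$ and $B_R$ act on opposite sides of bond $j$. At least one end of this bond is an ordinary site, so $h_j=\sum_{\alpha=1}^{d^2}X_\alpha\otimes Y_\alpha$. Then $G_{j,r}$ is a sum of tensor products with left factors
\[
B_L^{u_0}X_{\alpha_1}B_L^{u_1}\cdots X_{\alpha_r}B_L^{u_r},\qquad0\le u_i\le\ell^2 .
\]
There are at most $(\ell^2+1)^{\ell+1}d^{2\ell}$ such factors. Moving the cut to the last bond costs at most another factor $d^{2\ell}$. For $\ell\ge2$ the total is at most
\[
\ell(\ell+1)(\ell^2+1)^{2\ell}d^{4\ell}\le(d\ell)^{8\ell}.
\]

\section{The ruler}
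\label{app:ruler}

A quantum walk is used to give each cell an energy that depends on its length, as in the marker Hamiltonian of Ref.~\cite{BCLP}. In a cell of length $m$ let $P_j^0$ and $P_j^1$ project on the two states of the $j$th ruler qubit, and set $P_0^1=P_{m+1}^0=1$. Define
\begin{equation}
\sum_{j=1}^mP^1_{j-1}(1-\sigma^x_j)P^0_{j+1}+P_1^0+P_m^1+\sum_{j=1}^{m-1}P^0_jP^1_{j+1} \label{eq:ruler}
\end{equation}
as the walk Hamiltonian of the cell. The ends of the cell are recognized from the markers, so this is a translationally invariant three-site interaction.

All terms are positive, and the number of neighboring pairs 01 is conserved. If this number is nonzero the energy is at least 1. Otherwise the allowed words are $1^i0^{m-i}$ with $0\le i\le m$. On these, Eq.~(\ref{eq:ruler}) is the tridiagonal matrix with 2 on the diagonal and $-1$ beside it. The lowest eigenvalue is thus
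\[
g(m)=2-2\cos\frac{\pi}{m+2}\le1 .
\]

We add an energy $-g'(b)$ for each site and $bg'(b)-g(b)$ for each marker. The lowest energy of a cell becomes
\[
w(m)=g(m)-g(b)-g'(b)(m-b).
\]
With $\vartheta=\pi/(x+2)$ and $x\ge0$ we have
\[
g''(x)=\frac{2\vartheta^2}{\pi^2}\,(2\vartheta\sin\vartheta+\vartheta^2\cos\vartheta)\ge\frac{8\pi}{(x+2)^4}.
\]
Hence $w(b)=0$ and $w(b\pm1)\ge(b+3)^{-4}$. By convexity, $w(m)\ge|m-b|/(b+3)^4\ge m/(b+3)^5$ for $m\ne b$. This is the first property of Sec.~\ref{sec:fixed}.

\section{The clock}
\label{app:clock}

We use a Feynman--Kitaev clock with a head that shuttles back and forth, as in Ref.~\cite{GI}. Each pair of neighboring cells has its own clock, in the spirit of Ref.~\cite{BT}.

\subsection{Runs and moves}

A control symbol is either idle, written $\circ$, or one of the letters $u,v,\triangleleft,\triangleright,\times$ with an index 1 or 2. A run is a word of one of the forms
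\[
u^i\,\triangleleft\,v^j,\qquad u^i\,\triangleright\,v^j,\qquad u^i\,\times,\qquad i,j\ge0 .
\]
It begins on the first site of a cell and does not extend beyond the next cell. Its letters have index 1 in the first cell and 2 in the second. A configuration is legal if it consists of disjoint runs and idle sites.

Legality can be checked on neighboring pairs. Call a site a start if it is marked and has index 1. Call a pair linked if its right site is neither idle nor a start. We impose two conditions.
\begin{enumerate}
\item A linked pair reads $uu$, $u\triangleleft$, $u\triangleright$, $u\times$, $\triangleleft v$, $\triangleright v$ or $vv$. Its indices are $(1,2)$ if the right site is marked, and equal otherwise.
\item In any other pair the left symbol is not $u$ and the right symbol is not $v$.
\end{enumerate}
Under these conditions each maximal linked string begins at a start and is a run. We give every pair that violates them the energy 1.

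The runs evolve by the following moves.
\begin{center}
\begin{tabular}{cll}
1. & $\circ\to\triangleleft$ & creating a start\\
2. & $u\,\triangleleft\to\triangleleft\,v$ & exchanging the two data qubits\\
3. & $\triangleleft\to\triangleright$ & at a start\\
4. & $\triangleright\,v\to u\,\triangleright$ & \\
5. & $\triangleright\,\circ\to u\,\triangleleft$ & \\
6. & $\triangleright\to\times$ & on the last site of a cell, with index 2, and with a factor $-1$\\
7. & $u\,\times\to\times\,\circ$ & \\
8. & $\times\to\circ$ & removing a start
\end{tabular}
\end{center}
Sites that stay occupied keep their index.

Consider the changed sites together with their two neighbors. Let $\sigma$ and $\sigma'$ be their markers and control symbols before and after a move. Whenever both satisfy the pair conditions, we add the term $G^\dagger G$ with $G=\langle\sigma'|-U\langle\sigma|$. Here $U$ is the exchange for move 2, $-1$ for move 6, and the identity otherwise. These terms commute with the markers and with all pair penalties. Together with the penalties they form the clock part.

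Suppose that cells $i$ and $i+1$ have length $b$, and follow the run that starts in cell $i$. When it has length $p$, the head carries the $p$th data qubit to the first site and returns. This takes $2p$ states and leaves the first $p$ qubits in reversed order. The run then grows by one site. At $p=2b$ the data of both cells have been reversed, and move 6 is made. The run then shrinks to nothing without touching the data.

Including the idle state, run $i$ thus moves around a cycle of
\[
\tau=1+\sum_{p=1}^{2b}2p+2b=(2b+1)^2
\]
states. The only interaction between runs is that they cannot overlap. Every run can be brought to the idle state in fewer than $\tau$ moves, without getting longer and without move 6. We go backwards if it is growing and forwards if it is shrinking.

\subsection{Calculation of the energy}

Let $W_i$ be the unitary on cells $i$ and $i+1$ that reads the control symbols and, if they show a growing run $i$, undoes the exchanges made by that run. Otherwise it acts as the identity. On legal configurations the $W_i$ commute, because runs are disjoint. We apply all the $W_i$, and we also reverse the data within every odd cell. The reversal of two adjacent cells then becomes the exchange $S_i$ of their $q$-dimensional data spaces.

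Let $\psi(\kappa)$ be the component of the transformed vector with control configuration $\kappa$. A move $\kappa\to\kappa'$ of run $i$ contributes the energy
\begin{equation}
\|\psi(\kappa')+S_i\psi(\kappa)\|^2\quad\text{for move 6},\qquad
\|\psi(\kappa')-\psi(\kappa)\|^2\quad\text{otherwise}. \label{eq:edge}
\end{equation}

Suppose that all cells have length $b$. Take $\psi(\kappa)$ to be the same multiple of a ground state $\Psi$ of $J_n$ for every legal $\kappa$. Only move 6 contributes, and the energy is at most $\sum_i\|(1+S_i)\Psi\|^2=4\langle\Psi|J_n|\Psi\rangle$. This is the second property of Sec.~\ref{sec:fixed}.

\subsection{The lower bound for a group of cells}

Number a group of cells of length $b$ by $0,\dots,n+2$. We keep the penalties on pairs that touch the cells $0,\dots,n+1$, and the move terms of the runs $0,\dots,n$. Disjoint groups then use different terms.

Let $\Pi$ project on the configurations that avoid these penalties. It commutes with all the terms, and the component outside its range has energy at least $1\ge\eta$ per unit weight. It is therefore enough to treat the normalized component in the range of $\Pi$. There the runs $0,\dots,n$ are well defined. Any other letters in cells $0$ and $n+1$ are fixed obstacles. We apply $W_0,\dots,W_n$ and the reversals, and write $\mathcal E_i$ for the sum of the contributions in Eq.~(\ref{eq:edge}) from run $i$.

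Fix $1\le i\le n-1$ and a configuration $\kappa$. Bring the runs $i-1$, $i$ and $i+1$ to the idle state, and call the result $\kappa^\circ$. Cells $i$ and $i+1$ are now free, so run $i$ can go once around its cycle. This defines a list of at most $4\tau$ moves. By the triangle inequality,
\[
\|(1+S_i)\psi(\kappa)\|\le2\|\psi(\kappa)-\psi(\kappa^\circ)\|+\|(1+S_i)\psi(\kappa^\circ)\|
\]
is at most twice the sum, over the list, of the norms in Eq.~(\ref{eq:edge}).

We square this, use the Cauchy--Schwarz inequality, and sum over $\kappa$. A given move occurs at most twice in a list. It occurs in at most $\tau^3$ lists, since it determines $\kappa$ apart from three runs. Hence
\[
\sum_\kappa\|(1+S_i)\psi(\kappa)\|^2\le32\tau^4(\mathcal E_{i-1}+\mathcal E_i+\mathcal E_{i+1}).
\]
Summing over $i$, the transformed data of cells $1,\dots,n$ satisfy
\begin{equation}
\langle J_n\rangle\le24\tau^4\sum_{i=0}^n\mathcal E_i . \label{eq:compare}
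\end{equation}

It remains to bound their Schmidt number across the cut between cells $n/2$ and $n/2+1$. Only one factor of $\Pi$ crosses this cut, and it is a sum of at most 88 tensor products. The only other operator that crosses it is $W_{n/2}$, which is a sum of at most $88^{2b}$. The Schmidt number is thus at most $R=88^{2b+2}D$, and $\log R\le\log D+9(b+1)$.

Under Eq.~(\ref{eq:cond}) we can apply Eq.~(\ref{eq:lowrank}). Together with Eq.~(\ref{eq:compare}) it gives $\sum_i\mathcal E_i\ge1/(6240\,q\tau^4)=\eta$. This is the third property of Sec.~\ref{sec:fixed}.

\end{document}
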